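\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3.2cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dilatable Schur multipliers and strict convexity]
{Schur multipliers with a completely isometric dilation: a proof by strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p\neq 2<\infty$. Duquet proved that a unital positive Schur multiplier on $S^p_n$ dilates to an invertible complete isometry of a noncommutative $L^p$-space exactly when its symbol is the Gram matrix of a family of unitaries for a tracial state. We give a short proof, based on strict convexity and polar decomposition, which needs no structure theorem for $L^p$-isometries. The unitaries are given by an explicit formula, and the same proof applies to infinite matrices.
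\end{abstract}

\maketitle

\section{Introduction}

By Akcoglu's theorem \cite{AS}, every positive contraction $T$ of a commutative $L^p$-space, $1<p<\infty$, satisfies $T^k=QU^kJ$ for all $k\geq0$, where $U$ is an invertible isometry of a second $L^p$-space and $J,Q$ are contractions. Junge and Le Merdy \cite{JLM} showed that the noncommutative analogue fails, and Duquet \cite{D} determined which unital positive Schur multipliers have a completely isometric dilation of this kind. This note gives a simpler proof of Duquet's theorem. We begin with the definitions, which are those of \cite{D}.

A \emph{tracial von Neumann algebra} $(N,\tau)$ is a von Neumann algebra with a normal semifinite faithful trace. It is \emph{normalised} if $\tau(1)=1$. The space $L^p(N)$ consists of the $\tau$-measurable operators $x$ with $\|x\|_p=\tau(|x|^p)^{1/p}<\infty$; see \cite{PX}. Throughout, $q$ is the conjugate exponent of $p$, and $L^p(N)^*$ is identified with $L^q(N)$ through $\tau(xy)$. Taking $N=B(\ell^2(I))$ with its usual trace $\tr$ gives the Schatten class $S^p_I$, written $S^p_n$ when $I=\{1,\dots,n\}$.

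A map $T:L^p(N)\to L^p(N')$ is a \emph{complete contraction} (a \emph{complete isometry}) if its entrywise extensions $L^p(M_k(N))\to L^p(M_k(N'))$ are all contractive (isometric). Entrywise extension commutes with taking adjoints, so the adjoint of a complete contraction is a complete contraction.

\begin{definition}\label{def:p}
Let $1\leq p<\infty$. An operator $T$ on $L^p(N)$ is completely $p$-dilatable if
$$T^k=QU^kJ,\qquad k\geq 0,$$
where $N'$ is some tracial von Neumann algebra, $U$ is an invertible complete isometry of $L^p(N')$, and $J:L^p(N)\to L^p(N')$, $Q:L^p(N')\to L^p(N)$ are complete contractions.
\end{definition}

By an \emph{embedding} $J:(N,\tau)\to(N',\tau')$ we mean a unital, normal, trace preserving $*$-homomorphism. Its \emph{conditional expectation} is the normal map $\E_J:N'\to N$ determined by
$$\tau(\E_J(y)x)=\tau'(yJ(x)),\qquad y\in N',\ x\in N\cap L^1(N).$$
It satisfies $\E_JJ=\Id$.

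\begin{definition}\label{def:abs}
An operator $T:N\to N$ is absolutely dilatable if $T^k=\E_JU^kJ$ for all $k\geq0$, for some embedding $J:N\to N'$ and some trace preserving $*$-automorphism $U$ of $N'$.

When $N$ is normalised, $T$ is factorisable \cite{AD,HM} if $T=\E_JV$ for two embeddings $J,V$ of $N$ into the same normalised tracial von Neumann algebra.
\end{definition}

The following standard fact connects the two definitions.

\begin{lemma}\label{lem:Lp}
Let $1\leq p<\infty$. An embedding $J$ induces a complete isometry between the $L^p$-spaces, and $\E_J$ induces a complete contraction. Hence an absolutely dilatable operator induces a completely $p$-dilatable one.
\end{lemma}

\begin{proof}
Since $|J(x)|^p=J(|x|^p)$, the map $J$ preserves all the $p$-norms. H\"older's inequality then gives $|\tau(\E_J(y)x)|\leq\|y\|_p\|x\|_q$, so $\|\E_J(y)\|_p\leq\|y\|_p$. The same applies to the embeddings $\Id_{M_k}\otimes J$. For the last assertion, note that $U$ and $U^{-1}$ are embeddings too.
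\end{proof}

Section \ref{sec:finite} contains the proof of Duquet's theorem. Its essential part says that if a unital Schur multiplier with symbol $(m_{ij})$ is completely $p$-dilatable for one exponent $1<p\neq2<\infty$, then $m_{ij}=\varphi(v_i^*v_j)$ for some unitaries $v_i$ and some tracial state $\varphi$. The proof in \cite{D}, the only earlier one we know, starts from the description of complete isometries due to Yeadon \cite{Y} and to Junge, Ruan and Sherman \cite{JRS}. It reduces to positive isometries, conjugates two systems of matrix units, splits off a tensor factor $M_n$, and shows that the conjugating unitary is diagonal.

We use neither that description nor those steps. For $p>2$, the unitaries are simply
$$v_i=\beta_i^*\alpha_i,$$
where $\alpha_i$ and $\beta_i$ are the partial isometries in the polar decompositions of $J(e_{i1})$ and $UJ(e_{i1})$. The verification rests on strict convexity, applied in $L^{p/2}$, in $L^p$ and in $L^q$. It does not depend on the size of the matrices. In Section \ref{sec:discrete} we therefore obtain the infinite dimensional theorem of \cite{D} as well, without the ultraproduct used there.

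Two ideas are retained from \cite{D}: the use of norming functionals, and the construction of $\varphi$ as $\tau(h\,\cdot)$ on operators which commute with a density $h$. Testing an isometry on rows and columns of $2\times2$ matrices is also the method of \cite{JRS}, where it is combined with the equality case of Clarkson's inequality.

\section{Finite Schur multipliers}\label{sec:finite}

The lemmas of this section are stated for any nonempty index set $I$, as this costs nothing. We fix an element of $I$ and call it $1$. We write $(\delta_i)$ for the canonical basis of $\ell^2(I)$ and $e_{ij}$ for the matrix units. The Schur multiplier with symbol $M=(m_{ij})$ is $T_M([x_{ij}])=[m_{ij}x_{ij}]$.

Let $s(\cdot)$ denote the support projection. We recall that a polar decomposition $x=u|x|$ satisfies, for $p>2$,
\begin{equation}\label{eq:polar}
u^*u=s(|x|),\qquad uu^*=s(|x^*|),\qquad u|x|^p=|x^*|^pu,\qquad x|x|^{p-2}x^*=|x^*|^p.
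\end{equation}
We also recall that $L^r(N)$ is strictly convex for $1<r<\infty$ (see \cite[Section 5]{PX}). That is, for $c>0$,
\begin{equation}\label{eq:sc}
\|x\|_r\leq c,\quad \|y\|_r\leq c,\quad \|x+y\|_r\geq 2c\qquad\Longrightarrow\qquad x=y.
\end{equation}

The relations in our first lemma could be deduced from \cite{JRS}. We obtain them directly from the triangle inequality in $L^{p/2}$. This is a classical way to estimate the norm of a block matrix (compare \cite{BK}), and here equality holds.

\begin{lemma}\label{lem:iso}
Let $2<p<\infty$, let $A:S^p_I\to L^p(N)$ be a complete isometry, and put $a_{ij}=A(e_{ij})$. Let $a_{i1}=\alpha_i|a_{i1}|$ be the polar decomposition. Then for all $i,j\in I$,
$$|a_{ij}|=|a_{jj}|,\qquad |a_{ij}^*|=|a_{ii}^*|,\qquad a_{ij}=\alpha_i\alpha_j^*a_{jj}.$$
\end{lemma}

\begin{proof}
For $i,j,k,l\in I$, not necessarily distinct, consider
$$X=\begin{pmatrix}a_{ik}&a_{il}\\ a_{jk}&a_{jl}\end{pmatrix}=R_1+R_2=C_1+C_2,$$
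where $R_1,R_2$ are the rows of $X$ and $C_1,C_2$ its columns, completed by zeros to $2\times 2$ matrices. The matrix $X$ is the image of the rank one operator $(\delta_i\oplus\delta_j)(\delta_k\oplus\delta_l)^*$, so $\|X\|_p=2$. Each row and each column is the image of a rank one operator of norm $\sqrt2$. Thus in the identities
$$X^*X=R_1^*R_1+R_2^*R_2,\qquad XX^*=C_1C_1^*+C_2C_2^*,$$
the sums have norm $4$ in $L^{p/2}(M_2(N))$ and the summands have norm $2$. As $p/2>1$, \eqref{eq:sc} gives $R_1^*R_1=R_2^*R_2$ and $C_1C_1^*=C_2C_2^*$. The $(1,1)$ entry of the first equality and the $(1,2)$ entry of the second read
\begin{equation}\label{eq:rel}
a_{ik}^*a_{ik}=a_{jk}^*a_{jk},\qquad a_{ik}a_{jk}^*=a_{il}a_{jl}^*.
\end{equation}
The first two assertions are special cases of \eqref{eq:rel}.

For the third, fix $i,j$ and put $y_k=a_{ik}-\alpha_i\alpha_j^*a_{jk}$. By the second identity in \eqref{eq:rel}, each of the four terms in the expansion of $y_ky_k^*$ is independent of $k$. Moreover $y_1=0$, because $\alpha_j^*a_{j1}=|a_{j1}|=|a_{i1}|$. Hence $y_j=0$.
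\end{proof}

We now construct the unitaries.

\begin{lemma}\label{lem:main}
Let $2<p<\infty$ and suppose that $m_{ii}=1$ for all $i\in I$. Let $A,B:S^p_I\to L^p(N,\tau)$ be complete isometries and let $Q:L^p(N)\to S^p_I$ be a contraction such that
$$QA=\Id\qquad\text{and}\qquad QB=T_M.$$
Then $m_{ij}=\varphi(v_i^*v_j)$ for some unitaries $v_i$ of a normalised tracial von Neumann algebra $(P,\varphi)$.
\end{lemma}

\begin{proof}
Consider the unit vectors $a_{ij}=A(e_{ij})$ and $b_{ij}=B(e_{ij})$. The functional sending $x$ to the $(i,j)$ entry of $Q(x)$ is contractive, so it is given by some $y\in L^q(N)$ with
$$\|y\|_q\leq1,\qquad \tau(ya_{ij})=1,\qquad \tau(yb_{ij})=m_{ij}.$$
The element $y'=|a_{ij}|^{p-2}a_{ij}^*$ also has the first two properties. So $\|y+y'\|_q\geq2$, and $y=y'$ by \eqref{eq:sc}. Therefore
\begin{equation}\label{eq:m}
m_{ij}=\tau\bigl(|a_{ij}|^{p-2}a_{ij}^*b_{ij}\bigr).
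\end{equation}
When $i=j$ we have $\tau(y(a_{ii}+b_{ii}))=2$, so $a_{ii}=b_{ii}$, again by \eqref{eq:sc}. Call this element $d_i$.

Put $h=|d_1|^p$ and $e=s(h)$, and define
$$P=\{x\in eNe:\ xh=hx\},\qquad \varphi(x)=\tau(hx).$$
Then $P$ is a von Neumann algebra with unit $e$, and $\varphi$ is a normal state on it. This state is faithful because $e=s(h)$, and tracial because $P$ commutes with $h$.

Let $a_{i1}=\alpha_i|a_{i1}|$ and $b_{i1}=\beta_i|b_{i1}|$ be the polar decompositions. Lemma \ref{lem:iso}, applied to $A$ and to $B$, gives $|a_{i1}|=|b_{i1}|=|d_1|$ and $|a_{i1}^*|=|b_{i1}^*|=|d_i^*|$. By \eqref{eq:polar}, the partial isometries $\alpha_i$ and $\beta_i$ have the same initial projection $e$ and the same final projection, and
$$\alpha_ih=|d_i^*|^p\alpha_i,\qquad \beta_ih=|d_i^*|^p\beta_i.$$
So $v_i=\beta_i^*\alpha_i$ is a unitary of $eNe$. It lies in $P$, since $v_ih=\beta_i^*|d_i^*|^p\alpha_i=hv_i$.

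Lemma \ref{lem:iso} also gives $|a_{ij}|=|d_j|$, $a_{ij}=\alpha_i\alpha_j^*d_j$ and $b_{ij}=\beta_i\beta_j^*d_j$. Substituting in \eqref{eq:m} and using \eqref{eq:polar}, we find
\begin{align*}
m_{ij}&=\tau\bigl(|d_j|^{p-2}d_j^*\,\alpha_j\alpha_i^*\beta_i\beta_j^*\,d_j\bigr)
=\tau\bigl(|d_j^*|^p\alpha_jv_i^*\beta_j^*\bigr)\\
&=\tau\bigl(\alpha_jhv_i^*\beta_j^*\bigr)=\varphi(v_i^*v_j).\qedhere
\end{align*}
\end{proof}

The converse direction is known. It uses K\"ummerer's tensor shift \cite{K}, as applied to Schur multipliers in \cite{A,DL}. We include the construction for completeness.

\begin{lemma}\label{lem:shift}
Suppose that $m_{ij}=\varphi(v_i^*v_j)$ for some unitaries $(v_i)_{i\in I}$ of a normalised tracial von Neumann algebra $(P,\varphi)$. Then $T_M$ is absolutely dilatable on $B(\ell^2(I))$. If $I$ is finite, the dilation can be taken in an algebra with finite trace.
\end{lemma}

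\begin{proof}
Let $(R,\psi)$ be the infinite tensor product $\overline{\bigotimes}_{\Z}(P,\varphi)$. Write $x^{(k)}$ for the copy of $x\in P$ in position $k$, and let $\sigma$ be the trace preserving automorphism of $R$ with $\sigma(x^{(k)})=x^{(k+1)}$. Equip $N=B(\ell^2(I))\,\overline{\otimes}\,R$ with $\tr\otimes\psi$, and set
$$J(x)=x\otimes1,\qquad u=\sum_{i\in I}e_{ii}\otimes v_i^{(0)},\qquad U(y)=u^*(\Id\otimes\sigma)(y)\,u.$$
Then $J$ is an embedding, $\E_J=\Id\otimes\psi$, and $U$ is a trace preserving $*$-automorphism. Elements in different positions commute, so by induction
$$U^kJ(e_{ij})=e_{ij}\otimes(v_i^*v_j)^{(0)}\cdots(v_i^*v_j)^{(k-1)}.$$
The normal map $\E_JU^kJ$ thus sends $e_{ij}$ to $m_{ij}^ke_{ij}$, and so it equals $T_M^k$.
\end{proof}

We can now prove the main theorem of \cite{D}. The equivalences among its last three assertions are due to Haagerup and Musat \cite[Proposition 2.8 and Theorem 4.4]{HM}; the proof below recovers them. In assertion (4), $M_n$ carries the trace $\frac1n\tr$. Elsewhere the normalisation is irrelevant, since multiplying all traces by one constant changes neither operator norms nor conditional expectations.

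\begin{theorem}[{\cite[Theorem 2.10]{D}}]\label{th:main}
Let $M=(m_{ij})\in M_n$ be positive semidefinite, with $m_{ii}=1$ for all $i$. The following are equivalent.
\begin{enumerate}
\item $T_M$ is completely $p$-dilatable on $S^p_n$ for some $1<p\neq2<\infty$.
\item $T_M$ is completely $p$-dilatable on $S^p_n$ for every $1\leq p<\infty$.
\item $T_M$ is absolutely dilatable.
\item $T_M$ is factorisable.
\item There are unitaries $v_1,\dots,v_n$ in a normalised tracial von Neumann algebra $(P,\varphi)$ with $m_{ij}=\varphi(v_i^*v_j)$ for all $i,j$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow5$. Write $T_M^k=QU^kJ$ as in Definition \ref{def:p}. Since $QJ=\Id$ and both maps are complete contractions, $J$ is a complete isometry, and so is $UJ$. If $p>2$, apply Lemma \ref{lem:main} with $A=J$ and $B=UJ$.

If $p<2$, take adjoints. The adjoint of $T_M$ is $T_{M^t}$, where $M^t$ is the transpose of $M$, and $T_{M^t}^k=J^*(U^*)^kQ^*$. Hence $T_{M^t}$ is completely $q$-dilatable with $q>2$. The first case gives unitaries $w_i$ with $m_{ij}=\varphi(w_j^*w_i)=\varphi(w_iw_j^*)$, and we take $v_i=w_i^*$.

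$5\Rightarrow3\Rightarrow2\Rightarrow1$. The first implication is Lemma \ref{lem:shift}, the second is Lemma \ref{lem:Lp}, and the third is trivial.

$5\Rightarrow4$. Lemma \ref{lem:shift} gives $T_M=\E_J(UJ)$, where $J$ and $UJ$ are embeddings. Dividing the traces by $n$ normalises both algebras.

$4\Rightarrow5$. Write $T_M=\E_JV$ and multiply both traces by $n$. By Lemma \ref{lem:Lp}, we may apply Lemma \ref{lem:main} with $p=4$, $A=J$, $B=V$ and $Q=\E_J$.
\end{proof}

\begin{remark}
The value $p=1$ cannot be admitted in the first assertion. Indeed, some unital positive Schur multipliers on $M_4$ are not factorisable \cite[Example 3.2]{HM}, whereas every $T_M$ as in the theorem is completely $1$-dilatable. To see this, write $m_{ij}=\langle w_i\Omega,w_j\Omega\rangle$, with a unit vector $\Omega\in\C^n$ and unitary matrices $w_i$ (the inner product is linear on the left). On $K=\bigotimes_{\Z}(\C^n,\Omega)$, let $S$ be the unitary shift and let $\omega$ be the rank one projection onto $\bigotimes_\Z\Omega$. Put $W=\sum_ie_{ii}\otimes w_i^{(0)}S$. Using the trace class of $\C^n\otimes K$, take $J(x)=x\otimes\omega$, $U(y)=WyW^*$ and $Q=\Id\otimes\tr$. These maps are as in Definition \ref{def:p}, and $QU^kJ(e_{ij})=\langle w_i\Omega,w_j\Omega\rangle^ke_{ij}$.
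\end{remark}

\section{Discrete Schur multipliers}\label{sec:discrete}

Now let $I$ be arbitrary. In \cite{D} this case is obtained by restricting to the finite subsets of $I$ and forming an ultraproduct of the resulting algebras. Lemma \ref{lem:main} already places all the $v_i$ in one algebra, so no limit is needed.

\begin{theorem}[{\cite[Theorem 3.2]{D}}]
For a unital positive Schur multiplier $T_M$ on $B(\ell^2(I))$, the following are equivalent.
\begin{enumerate}
\item $T_M$ is completely $p$-dilatable on $S^p_I$ for some $1<p\neq2<\infty$.
\item $T_M$ is completely $p$-dilatable on $S^p_I$ for every $1\leq p<\infty$.
\item $T_M$ is absolutely dilatable.
\item There are unitaries $(v_i)_{i\in I}$ in a normalised tracial von Neumann algebra $(P,\varphi)$ with $m_{ij}=\varphi(v_i^*v_j)$ for all $i,j\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of $1\Rightarrow5$ in Theorem \ref{th:main} uses only duality and Lemma \ref{lem:main}, which hold for every $I$. It gives $1\Rightarrow4$ here. Lemmas \ref{lem:shift} and \ref{lem:Lp} give $4\Rightarrow3\Rightarrow2$, and $2\Rightarrow1$ is trivial.
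\end{proof}

The equivalence $3\Leftrightarrow4$ in this theorem is also \cite[Corollary 7.2]{DL}.

\end{document}
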